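\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbZ}{\mathbf{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.}\ }%
{\hfill$\Box$\par\medskip}

\begin{document}

\title{Classification of Projectively Equivariant\\ Quantization Maps}
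\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider manifolds of dimension $n\geq2$ carrying a torsion-free affine
connection. We determine all natural quantization maps, from symbols to
differential operators on tensor densities, that are unchanged by projective
changes of the connection. The classification covers every order and all
weights, resonant or not, and assumes no regularity in the dependence on the
connection. The maps are given by explicit formul\ae\ and are counted by the
invariants of traceless matrices of size $n-1$. In particular, for
nonresonant weights, the quantization of order $k$ is unique exactly when
$n=2$ or $k\leq3$. We also find all natural projectively invariant maps
between spaces of symbols, which solves a problem raised by Radoux.
\end{abstract}

\section{Introduction}

Equivariant quantization compares two modules over the group $\Diff(M)$ of a
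manifold $M$ of dimension $n$. The first is the space
$\cD_{\lambda,\mu}(M)$ of linear differential operators sending
$\lambda$-densities to $\mu$-densities. The second is its graded space
$\Pol_\delta(T^*M)$, the space of symbols of weight $\delta=\mu-\lambda$. A
quantization map is a linear bijection
\begin{equation}\label{quant}
Q:\Pol_\delta(T^*M)\to\cD_{\lambda,\mu}(M)
\end{equation}
such that $Q(T)$ has principal symbol $T$ for every homogeneous $T$.

No such map commutes with all diffeomorphisms. On $\bbR^n$, exactly one
commutes with the infinitesimal projective transformations, provided $\delta$
avoids a discrete set of resonant values (\cite{lo}, \cite{do}). On a general
manifold, one asks for a map (\ref{quant}) that is built naturally from a
torsion-free connection and depends only on its projective class.

Bouarroudj found such a map in order two \cite{bou1}, and then in order three
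\cite{bou2}. Existence in all orders was conjectured by Lecomte \cite{lec}
and proved by Bordemann \cite{bor}. Mathonet and Radoux \cite{mr1} settled
existence at the resonant values, and Radoux \cite{rad1} gave an explicit
formula. (See \cite{han}, \cite{mr2}, \cite{cs}, \cite{kro} for constructions
on other bundles and for other geometries.)

Much less is known about the set of all solutions. Uniqueness was left open
in \cite{bor}, and Fox \cite{fox} pointed out the lack of a uniqueness
statement. Radoux \cite{rad2} showed that uniqueness can fail, by building
invariant maps between spaces of symbols from the Weyl tensor. He remarked
that uniqueness holds up to order three, and that a complete description of
the invariant maps seemed rather difficult. We know of no later description.

Our purpose is to supply it. For every $n\geq2$ and all complex weights we
obtain:

1. All natural projectively invariant quantization maps, in every order
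(Theorem \ref{main} and Proposition \ref{res}), together with the number of
parameters (Proposition \ref{count}).

2. Uniqueness in all orders on surfaces, and a characterization of the known
quantization in every dimension, when $\delta$ is not resonant (Corollary
\ref{uniq}).

3. All natural projectively invariant linear maps between the homogeneous
components of $\Pol_\delta(T^*M)$ (Theorem \ref{symb}).

The method is to show that a natural operator of the relevant type involves
the curvature only through the Jacobi operator along geodesics. Projective
invariance then becomes a question about $\mathrm{sl}_2$-modules. Several
ingredients come from earlier work. The recursion (\ref{rec}) is used in
\cite{rad1} for densities and symbols, and in \cite{zag} for Rankin--Cohen
brackets. The idea of using traces of the Weyl tensor is from \cite{rad2}.
Along a geodesic, our tensors are invariants of a second-order linear system,
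of the kind studied by Wilczynski \cite{wil}. The count of indices in
Proposition \ref{normal} is in the spirit of the proof of Gilkey's theorem in
\cite{abp}.

\section{Spaces of Symbols and of Differential Operators}

All manifolds have dimension $n\geq2$, and all connections are torsion-free.
We write $(x)_j=x(x+1)\cdots(x+j-1)$, with $(x)_0=1$.

\subsection{Densities and Symbols}

For $\lambda\in\bbC$, let $\cF_\lambda$ be the space of smooth complex
$\lambda$-densities. A connection acts on it by
$\nabla_i\phi=\partial_i\phi-\lambda\Gamma^l_{il}\phi$. The space
$\Pol_{\delta,k}$ of homogeneous symbols of degree $k$ consists of the
symmetric contravariant $k$-tensors with values in $\delta$-densities.

We regard a symmetric covariant tensor $P$ of degree $d$ as a polynomial
$P(v)$ in a tangent vector $v$. Such tensors form an algebra, which acts on
symbols by contraction:
$$
(P\cdot T)^{j_1\ldots j_{k-d}}
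=P_{i_1\ldots i_d}T^{i_1\ldots i_dj_1\ldots j_{k-d}}.
$$
The letter $D$ stands both for the symmetrized derivative and for the
divergence:
$$
(DP)(v)=(\nabla_vP)(v),\qquad
(DT)^{j_2\ldots j_k}=\nabla_iT^{ij_2\ldots j_k}.
$$
The same notation applies to density-valued $P$. Symbols of negative degree
are zero. One has $D(P\cdot T)=DP\cdot T+P\cdot DT$.

\subsection{Natural Quantizations}

Let $\mu=\lambda+\delta$. A {\it natural operator of type $(k,l)$} assigns to
every oriented manifold with a connection $\nabla$ a $\bbC$-bilinear map
$$
B_\nabla:\Pol_{\delta,k}\times\cF_\lambda\to\Pol_{\mu,l},
$$
in a way that commutes with pull-back by orientation-preserving open
embeddings. In particular, $B_\nabla(T,\phi)(x)$ depends only on the germs of
$\nabla,T,\phi$ at $x$. We assume neither continuity nor finite order.
Natural linear maps $\Pol_{\delta,k}\to\Pol_{\delta,l}$ are defined likewise.
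The orientation will not enter the final formul\ae, so the classification is
the same for unoriented manifolds.

A {\it natural quantization of degree $k$} is a natural operator
$(T,\phi)\mapsto Q(T)\phi$ of type $(k,0)$ such that $Q(T)$ is a differential
operator of order at most $k$ whose symbol of order $k$ is $T$. A natural map
(\ref{quant}) amounts to an independent choice of such a $Q$ in each degree.
We therefore fix $k$ and put
\begin{equation}\label{ab}
a=(n+1)\lambda,\qquad b=(n+1)\delta-n-2k+1.
\end{equation}
The weight $\delta$ is {\it resonant in degree $k$} if $(b)_k=0$, that is, if
$\delta=\frac{n+2k-r}{n+1}$ for an integer $1\leq r\leq k$.

\section{Projective Equivalence and the Jacobi Operator}

Two connections are projectively equivalent when, for some real $1$-form
$\omega$,
\begin{equation}\label{proj}
\tilde\nabla_XY=\nabla_XY+S_XY,\qquad S_XY=\omega(X)Y+\omega(Y)X.
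\end{equation}
A tilde marks objects computed with $\tilde\nabla$. A natural operator $B$ is
{\it projectively invariant} if always $\tilde B=B$.

\subsection{The Jacobi Operator}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. For $0\neq v\in T_xM$, put
$\cN_v=T_xM/\bbR v$. The map $X\mapsto R(X,v)v$ kills $v$, so it induces an
endomorphism $J(v)$ of $\cN_v$. We split off its trace:
$$
J=W+\rho\,\Id,\qquad \rho(v)=\frac{\Ric(v,v)}{n-1},\qquad \tr W=0.
$$

Let $A(v)\in\mathrm{End}\,\cN_v$ be any smooth field, homogeneous of degree
$d$ in $v$. Along the geodesic $\gamma$ with $\dot\gamma(0)=v$, the spaces
$\cN_{\dot\gamma(t)}$ inherit a connection. Define $DA(v)$ as the covariant
derivative of $A(\dot\gamma(t))$ at $t=0$. The Leibniz rule holds for
products with symmetric covariant tensors. The field $D^rJ$ is induced by
\begin{equation}\label{jac}
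X\mapsto(\nabla^r_{v,\ldots,v}R)(X,v)v.
\end{equation}
The maps (\ref{jac}) kill $v$, so a product of them has the same trace on
$T_xM$ as on $\cN_v$. Hence $\tr(D^{r_1}J\cdots D^{r_j}J)$ is a symmetric
covariant tensor, of degree $\sum(r_i+2)$.

We attach a {\it weight} $w$ to three kinds of objects:

(i) $w=2d+a$ for a symmetric covariant $d$-tensor with values in
$\lambda$-densities;

(ii) $w=b+2r$ for an element of $\Pol_{\delta,k-r}$;

(iii) $w=2d$ for a field of endomorphisms of $\cN_v$ of degree $d$.

\noindent Thus $\phi\in\cF_\lambda$, $T\in\Pol_{\delta,k}$ and $W$ have
weights $a$, $b$ and $4$, and $D$ raises the weight by $2$. In case (ii),
multiplication by a covariant tensor always means contraction.

\begin{lem}\label{rules}
Under the change (\ref{proj}), for every object $u$ of weight $w$,
\begin{equation}\label{change}
\tilde Du=Du-w\,\omega\,u,\qquad
\tilde\rho=\rho+\omega^2-D\omega,\qquad \tilde W=W.
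\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{rules}}
Case (i) follows from $S_vv=2\omega(v)v$ and $\tr S_v=(n+1)\omega(v)$. For a
symbol of degree $j$, the contracted index contributes $(n+1)\omega\cdot u$,
each of the other $j-1$ indices contributes $2\omega\cdot u$, and the density
contributes $-(n+1)\delta\,\omega\cdot u$. This gives (ii).

In case (iii), the new geodesic is $\gamma(s(t))$, with $s'(0)=1$ and
$s''(0)=-2\omega(v)$. Since $S_vX\equiv\omega(v)X$ modulo $v$, both
connections induce the same connection on $\mathrm{End}\,\cN$ along $\gamma$.
Differentiating $s'(t)^dA(\dot\gamma(s(t)))$ gives (iii).

Finally,
$$
\tilde R(X,v)v-R(X,v)v=(\nabla_XS)_vv-(\nabla_vS)_Xv+S_XS_vv-S_vS_Xv.
$$
Modulo $v$, the four terms are $0$, $-(D\omega)(v)X$, $2\omega(v)^2X$ and
$-\omega(v)^2X$. Therefore $\tilde J=J+(\omega^2-D\omega)\Id$.
\end{pf}

\subsection{Corrected Derivatives}

For an object $u$ of weight $w$, put
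\begin{equation}\label{rec}
u_0=u,\qquad u_{r+1}=Du_r-r(w+r-1)\,\rho\,u_{r-1}\quad(r\geq0).
\end{equation}
This defines in particular $\phi_r$, $T_r$ and $W_r$. By induction,
\begin{equation}\label{tri}
D^rJ=W_r+(D^r\rho)\,\Id+\sum_{s<r}g_{rs}W_s,
\end{equation}
where the $g_{rs}$ are universal polynomials in the $D^j\rho$ with $j<r$.
This system is triangular. It is therefore an invertible, degree-preserving
polynomial change of variables between $(D^rJ)_r$ and $(W_r,D^r\rho)_r$.

Let $V_w$ be the graded vector space with basis $y_0,y_1,\ldots$, where
$\deg y_r=r$, and with the operators
$$
Uy_r=y_{r+1},\qquad Ly_r=r(w+r-1)y_{r-1}.
$$
Put $\ev(y_r)=u_r$, and extend $\ev$ linearly over the algebra of symmetric
covariant tensors.

\begin{lem}\label{exp}
Under the change (\ref{proj}), one has $\tilde u_r=\ev(e^{-\omega L}y_r)$.
\end{lem}

\begin{pf}{Lemma \ref{exp}}
The case $r=0$ is trivial. Assume the formula up to $r$, and put
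$y=e^{-\omega L}y_r$. Then $r(w+r-1)\tilde u_{r-1}=\ev(Ly)$. By (\ref{rec})
and the Leibniz rule,
$D\,\ev(y)=\ev\big((U+\rho L-(D\omega)L)y\big)$. So (\ref{change}) gives
\begin{align*}
\tilde u_{r+1}
&=D\,\ev(y)-(w+2r)\,\omega\,\ev(y)-(\rho+\omega^2-D\omega)\,\ev(Ly)\\
&=\ev\big((U-(w+2r)\omega-\omega^2L)y\big).
\end{align*}
On the other hand, $[L,U]y_s=(w+2s)y_s$ implies
$$
L^jUy_r=UL^jy_r+j(w+2r-j+1)L^{j-1}y_r.
$$
Multiplying by $(-\omega)^j/j!$ and summing, we get
$e^{-\omega L}y_{r+1}=(U-(w+2r)\omega-\omega^2L)y$.
\end{pf}

\section{Algebra of Matrix Invariants}

\subsection{Primitive Invariants}

Let $X_0,X_1,\ldots$ be variable traceless matrices of size $n-1$, the
entries of $X_r$ having degree $r+2$. Let $\cA=\bigoplus_d\cA_d$ be the
algebra of complex polynomials in these entries that are invariant under
simultaneous conjugation. It is generated by the traces of words in the $X_r$
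(see \cite{pro}). Put
$$
h_d=\dim\cA_d,\qquad N_{n,k}=h_1+\cdots+h_k.
$$
Note that $h_1=h_2=h_3=0$, and that $\cA=\bbC$ when $n=2$.

Define two derivations by the entrywise formul\ae\
$UX_r=X_{r+1}$ and $LX_r=r(r+3)X_{r-1}$. They commute with conjugation, so
they preserve $\cA$. One has $[L,U]=2d$ on $\cA_d$. For each $d\geq1$, choose
a basis $\cB_d$ of $\cA_d\cap\ker L$, and let $\cB$ be the union of these
bases. For instance, if $n\geq3$, one may take
\begin{equation}\label{low}
\cB_4=\{\tr X_0^2\},\qquad\cB_5=\emptyset,\qquad
\cB_6=\{4\tr(X_0X_2)-5\tr X_1^2,\ \tr X_0^3\},
\end{equation}
omitting $\tr X_0^3$ when $n=3$. On tensor products, $L$ acts by the Leibniz
rule.

\begin{lem}\label{alg}
1. The constant $1$ and the elements $U^sP$, with $P\in\cB$ and $s\geq0$,
form a basis of $\cA$.

2. Let $V=V_b$ or $V=V_b\otimes V_a$. For $P\in\cB_d$ and $y\in V$, put
\begin{equation}\label{bracket}
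[P,y]=\sum_{s\geq0}\frac{(-1)^s}{s!\,(2d)_s}\,U^sP\otimes L^sy.
\end{equation}
For all $a,b\in\bbC$, the kernel of $L$ on $\cA\otimes V$ is the direct sum
of $1\otimes\ker(L|_V)$ and of the images of the injective maps
$y\mapsto[P,y]$, $P\in\cB$.
\end{lem}

\begin{pf}{Lemma \ref{alg}}
For $P\in\cB_d$, the commutation relation gives
\begin{equation}\label{LU}
LU^sP=s(2d+s-1)U^{s-1}P.
\end{equation}
Part 1 holds in degrees $0$ and $1$. If it holds in degree $e\geq1$, then
$LU$ is invertible on $\cA_e$ by (\ref{LU}). So $U$ is injective on $\cA_e$
and $\cA_{e+1}=U\cA_e\oplus(\cA_{e+1}\cap\ker L)$. This is part 1 in degree
$e+1$.

It follows that $\cA\otimes V$ is the direct sum of the $L$-stable spaces
$1\otimes V$ and $\bigoplus_sU^sP\otimes V$, $P\in\cB$. An element
$\sum_sU^sP\otimes y^{(s)}$ is killed by $L$ if and only if
$$
(s+1)(2d+s)\,y^{(s+1)}+Ly^{(s)}=0\qquad(s\geq0).
$$
The solutions are the sums (\ref{bracket}), with $y=y^{(0)}$ arbitrary. These
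sums are finite because $L$ lowers the degree.
\end{pf}

\subsection{Associated Tensors}

For $P\in\cA_d$, write $P(W)=P(W_0,W_1,\ldots)$. By (\ref{tri}), this is a
polynomial in the $D^r\rho$ and in traces of words in the $D^rJ$. It is
therefore a natural symmetric covariant tensor of degree $d$. The chain rule,
in a parallel frame along a geodesic, gives
$$
D(P(W))=(UP)(W)+\rho\,(LP)(W).
$$
For $P\in\cB_d$ we put $P_s=(U^sP)(W)$. By (\ref{LU}), these are the
corrected derivatives (\ref{rec}) of the tensor $P_0=P(W)$, whose weight is
$2d$.

\section{Space of Natural Operators}

\subsection{Polynomiality}

Natural operators are usually required to send smooth families to smooth
families, so that the Peetre--Slov\'ak theorem applies (see \cite{kms},
\cite{ns}). The next lemma makes this hypothesis unnecessary here. Its first
step is the gluing argument familiar from Peetre's theorem, and its last step
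is the usual homogeneity argument (cf.\ \cite{eps}, \cite{kms}).

\begin{lem}\label{poly}
Let $\Phi:C^\infty(\bbR^n,\bbR^\ell)\to C^\infty(\bbR^n,\bbC)$ be a map that
commutes with translations and such that $\Phi(u)(x)$ depends only on the
germ of $u$ at $x$. Put $u^t(x)=t\,u(tx)$, and assume that, for some integer
$e$,
$$
\Phi(u^t)(x)=t^e\,\Phi(u)(tx)\qquad(t>0).
$$
Then $\Phi(u)$ is a polynomial, with constant coefficients, in finitely many
derivatives of $u$.
\end{lem}

\begin{pf}{Lemma \ref{poly}}
Each map $\partial^\beta\circ\Phi$ satisfies the same hypotheses, with
exponent $e+|\beta|$. Let $\|\cdot\|_s$ be the $C^s$ norm on the closed unit
ball, and let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis.

{\it Step 1. For some $s$, the value $\Phi(u)(0)$ is bounded on every
$\|\cdot\|_s$-bounded set.} Choose points $x_j\to0$ and smooth functions
$\chi_j$ with disjoint supports, such that $\chi_j=1$ near $x_j$ and $\chi_j$
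is supported within distance $1$ of $x_j$. Suppose that, for every $j$, the
value $\Phi(u)(0)$ is unbounded on every $\|\cdot\|_j$-neighbourhood of $0$.
Choose $u^{(j)}$ with $|\Phi(u^{(j)})(0)|\geq j$ and such that
$\chi_j\,u^{(j)}(\cdot-x_j)$ has $C^j$ norm at most $2^{-j}$ on $\bbR^n$. The
sum $u$ of these products is smooth, and $|\Phi(u)(x_j)|\geq j$. This
contradicts the continuity of the function $\Phi(u)$ at $0$. Hence
$\Phi(u)(0)$ is bounded on some $\|\cdot\|_s$-neighbourhood of $0$. The claim
follows by homogeneity, since $\|u^t\|_s\leq t\|u\|_s$ for $t\leq1$.

{\it Step 2. The value $\Phi(u)(0)$ is a continuous function $f$ of a finite
jet of $u$ at $0$.} Take the integer $s$ given by Step 1 for
$\partial_1\circ\Phi$. Let $\chi$ be smooth, supported in the open unit ball
and equal to $1$ near $0$. Fix $u$. For a smooth $g$ and $0<\eta\leq1$, put
$\hat u=u+\chi(\cdot/\eta)g$. Then $\hat u=u+g$ near $0$, and $\hat u=u$ near
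$\eta\varepsilon_1$. Suppose that $\|\chi(\cdot/\eta)g\|_s\leq K$. By Step 1,
applied to translates, $\partial_1\Phi(u)$ and $\partial_1\Phi(\hat u)$ are
bounded on the segment $[0,\eta\varepsilon_1]$ in terms of $u$ and $K$ only.
Integrating along this segment gives
$$
|\Phi(u+g)(0)-\Phi(u)(0)|\leq C(u,K)\,\eta.
$$
If the $s$-jet of $g$ at $0$ vanishes, one constant $K$ serves for all
$\eta$. So $\Phi(u)(0)$ is a function $f$ of the $s$-jet. One constant $K$
also serves for all $\eta$ and all polynomials $g$ of degree at most $s$ with
coefficients bounded by $\eta^s$. So $f$ is continuous.

{\it Step 3. The function $f$ is smooth.} Let $u^A_\gamma$ be the jet
coordinates, and let
$\Delta_i=\sum u^A_{\gamma+\varepsilon_i}\partial/\partial u^A_\gamma$ be the
total derivatives. By Step 2, each $\partial^\beta\circ\Phi$ is given by a
continuous function $f_\beta$ of finitely many jet coordinates. On the space
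of polynomials $u$ of any fixed, sufficiently large degree, the flow of
$\Delta_i$ is translation, and the derivative of $f_\beta$ along this flow is
$f_{\beta+\varepsilon_i}$. Hence $f_\beta=\Delta^\beta f$ in the sense of
distributions.

Thus $f$ belongs to the space $\cC$ of distributions $g$, in finitely many
jet coordinates, such that $\Delta^\beta g$ is continuous for all
$\beta\geq0$. It suffices to show that $\cC$ is stable under partial
derivatives. Fix $A$ and write $\theta_\gamma=\partial/\partial u^A_\gamma$,
with $\theta_\gamma=0$ if $\gamma\in\bbZ^n$ has a negative entry.

Let $g\in\cC$ involve only coordinates of order at most $s$. Then
$\Delta^\beta g$ is a polynomial in the coordinates of order greater than
$s$, whose coefficients are distributions in the other coordinates. These
coefficients are continuous, since they are recovered by integrating
$\Delta^\beta g$ against test functions of the higher coordinates. Therefore
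$\theta_\gamma\Delta^\beta g$ is continuous whenever $|\gamma|>s$.

Now $[\theta_\gamma,\Delta_i]=\theta_{\gamma-\varepsilon_i}$. Hence, for a
fixed $\sigma\in\bbZ^n$,
$$
\theta_{\beta+\sigma}\Delta^\beta g
=\sum_{\kappa\geq0}\binom{\beta}{\kappa}
\Delta^\kappa\theta_{\kappa+\sigma}g.
$$
The left side is continuous when all entries of $\beta$ are large. On the
right, only a finite set of $\kappa$, independent of $\beta$, contributes.
The polynomials $\beta\mapsto\binom\beta\kappa$ are linearly independent on
the set of large $\beta$. So each $\Delta^\kappa\theta_{\kappa+\sigma}g$ is a
linear combination of continuous functions. As $\kappa$ and $\sigma$ are
arbitrary, $\theta_\gamma g\in\cC$ for all $\gamma$.

{\it Step 4.} We have $f(t^{|\gamma|+1}u_\gamma^A)=t^ef(u_\gamma^A)$. A
partial derivative of $f$ of order greater than $e$ satisfies the same
identity with a negative exponent. Letting $t\to0$ shows that it vanishes.
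Hence $f$ is a polynomial.
\end{pf}

\subsection{Normal Form}

Let $\cA[z]=\cA[z_0,z_1,\ldots]$, with $\deg z_r=r+2$. To a homogeneous
element
$$
F=\sum_{p,q}F_{pq}\otimes y_p\otimes y_q\in\cA[z]\otimes V_b\otimes V_a
$$
of degree $m\leq k$, we attach the natural operator of type $(k,k-m)$
\begin{equation}\label{BF}
B_F(T,\phi)=\sum_{p,q}
\big(F_{pq}(W_0,W_1,\ldots;\rho,D\rho,\ldots)\,\phi_q\big)\cdot T_p.
\end{equation}

\begin{pro}\label{normal}
For $0\leq l\leq k$, every natural operator of type $(k,l)$ equals $B_F$ for
a unique $F$ of degree $k-l$. For $l>k$, every natural operator of type
$(k,l)$ is zero.
\end{pro}

\begin{pf}{Proposition \ref{normal}}
{\it Existence.} On $\bbR^n$, let $u$ collect the Christoffel symbols and the
real and imaginary parts of $T$ and $\phi$. By bilinearity and by naturality
under dilations, each component of $B$ satisfies the hypotheses of Lemma
\ref{poly}, with $e=k-l+2$. So $B$ is given, in every oriented chart, by one
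polynomial in the jets of $\Gamma,T,\phi$, bilinear in those of $T$ and
$\phi$. This polynomial is equivariant under $\GL_n^+(\bbR)$. The powers of
the determinant cancel because $\mu=\lambda+\delta$, so by Zariski density it
is equivariant for the tensorial action of $\GL_n$.

We use two classical facts. First, every $\GL_n$-invariant polynomial in
tensors is a linear combination of complete contractions of their tensor
products \cite{weyl}. Second, at the centre of normal coordinates, the
partial derivatives of $\Gamma$ are universal linear combinations of
contractions of products of the tensors $\nabla^rR$ (\cite{tho}; see also
\cite[\S28]{kms}). The partial derivatives of $T$ and $\phi$ are then
expressed in the same way, with one more factor $\nabla^pT$ or
$\nabla^q\phi$. Hence, for a covector $\xi$, the number
$\langle B(T,\phi),\xi^{\otimes l}\rangle$ is a universal linear combination
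of complete contractions of
$$
\nabla^{r_1}R\otimes\cdots\otimes\nabla^{r_j}R\otimes
\nabla^pT\otimes\nabla^q\phi\otimes\xi^{\otimes l}.
$$

The upper indices here are the $k$ symmetric indices of $T$ and one index for
each curvature factor. Each curvature factor also has a skew pair of lower
indices, and the contraction vanishes if both are paired with $T$. So in a
nonzero contraction each of the $j$ skew pairs absorbs at least one of the
$j$ upper curvature indices. It follows that each absorbs exactly one, and
that {\it all other lower indices are paired with $T$}.

The curvature factors are therefore linked in closed cycles. Their remaining
indices are symmetrized by $T$, so each cycle is, up to sign, the trace of a
product of the maps (\ref{jac}). The contraction thus equals
$$
\pm\big\langle(G\,D^q\phi)\cdot D^pT,\ \xi^{\otimes l}\big\rangle,
$$
where $G$ is a product of traces of words in the $D^rJ$, and
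$\deg G+p+q+l=k$. In particular $l\leq k$. Substituting (\ref{tri}), and
using (\ref{rec}) to express $D^q\phi$ and $D^pT$ through corrected
derivatives, we obtain the form (\ref{BF}).

{\it Uniqueness.} Let $K(t)$ be a real polynomial matrix of size $n-1$.
Consider the connection on $\bbR^n$ whose only nonzero Christoffel symbols
are
\begin{equation}\label{model}
\Gamma^\alpha_{11}=K^\alpha_\beta(x^1)\,x^\beta
\qquad(2\leq\alpha,\beta\leq n).
\end{equation}
They vanish on the $x^1$-axis. This axis is therefore a geodesic, the
coordinate frame is parallel along it, and $J(\partial_1)=K(x^1)$ on it. At
the origin, $D^rJ(\partial_1)=K^{(r)}(0)$. By (\ref{tri}), any finitely many
of the traceless matrices $W_r(\partial_1)$ and of the numbers
$D^r\rho(\partial_1)$ can be given arbitrary real values at the origin.

Let $F\neq0$. Choose $(p,q)$ with $F_{pq}\neq0$ and $p+q$ maximal, and take
\begin{equation}\label{test}
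T=\frac{(x^1)^p}{p!}\,\partial_1^{\otimes k},\qquad
\phi=\frac{(x^1)^q}{q!}.
\end{equation}
At the origin, $T_i=0$ for $i<p$ and $\phi_j=0$ for $j<q$, while
$T_p=\partial_1^{\otimes(k-p)}$ and $\phi_q=(dx^1)^q$. So only the term
$(p,q)$ of (\ref{BF}) survives there. It equals $\partial_1^{\otimes l}$
times the value of $F_{pq}$ at $(W_r(\partial_1);D^r\rho(\partial_1))_r$.
This value is nonzero for a suitable $K$.
\end{pf}

\subsection{Condition of Projective Invariance}

\begin{pro}\label{inv}
The operator $B_F$ is projectively invariant if and only if $F$ is
independent of the variables $z_r$ and $LF=0$.
\end{pro}

\begin{pf}{Proposition \ref{inv}}
Suppose first that $F\in\cA\otimes V_b\otimes V_a$. Apply Lemma \ref{exp} to
$W$, $T$ and $\phi$. Since the exponential of a derivation is multiplicative,
\begin{equation}\label{var}
\tilde B_F=\sum_{j\geq0}\frac{(-\omega)^j}{j!}\cdot B_{L^jF}.
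\end{equation}
So $LF=0$ implies invariance. Conversely, let $B_F$ be invariant. Replace
$\omega$ by $t\omega$ in (\ref{var}) and take the coefficient of $t$. This
gives $\omega\cdot B_{LF}=0$ for all $\omega$. The values of $B_{LF}$ are
symbols of positive degree, so $B_{LF}=0$. By Proposition \ref{normal},
$LF=0$.

It remains to show that $B_F$ is not invariant if $F$ depends on $z$. Among
the pairs $(p,q)$ such that $F_{pq}$ depends on $z$, choose one with $p+q$
maximal. Use the data (\ref{model}) and (\ref{test}), and take
$\omega=f(x^1)\,dx^1$ with $f(0)=0$. By Lemma \ref{exp}, all $W_r$, $T_r$ and
$\phi_r$ are unchanged at the origin. By (\ref{change}) and induction,
$$
\tilde D^r\tilde\rho=D^r\rho-D^{r+1}\omega
+\big(\text{a polynomial in }D^s\omega,\ D^s\rho,\ s\leq r\big).
$$
At the origin, $D^s\omega(\partial_1)=f^{(s)}(0)$. So, for any given $K$, the
choice of $f$ allows us to prescribe any finitely many of the real numbers
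$\tilde z_r=\tilde D^r\tilde\rho(\partial_1)$.

In $\tilde B_F-B_F$, the terms independent of $z$ cancel at the origin. Of
the others, only the term $(p,q)$ survives. With $X_r=W_r(\partial_1)$ and
$z_r=D^r\rho(\partial_1)$, it equals
$$
\big(F_{pq}(X;\tilde z)-F_{pq}(X;z)\big)\,\partial_1^{\otimes l},
\qquad l=k-\deg F.
$$
This is nonzero for suitable $X,z,\tilde z$.
\end{pf}

\section{Main Theorems}

We can now list the quantizations. Recall the constants $a,b$ of (\ref{ab}).
If $\delta$ is not resonant in degree $k$, put
\begin{equation}\label{Q0}
Q^k_{\lambda,\mu}(T)\phi=\sum_{p=0}^kc_p\,\phi_{k-p}\cdot T_p,\qquad
c_p=(-1)^p\binom kp\frac{(a+k-p)_p}{(b)_p}.
\end{equation}
This is the quantization of \cite{mr1}, in the form given in \cite{rad1}. For
$k=2$ it is the map of \cite{bou1}, up to the sign convention for the Ricci
tensor.

For arbitrary $\lambda$ and $\mu$, for $P\in\cB_d$, and for $p,q\geq0$ with
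$d+p+q=k$, put
\begin{equation}\label{E}
E_{P,p,q}(T)\phi=\sum_{i=0}^p\sum_{j=0}^q(-1)^{i+j}\binom pi\binom qj
\frac{(b+p-i)_i\,(a+q-j)_j}{(2d)_{i+j}}\,
(P_{i+j}\,\phi_{q-j})\cdot T_{p-i}.
\end{equation}

\begin{thm}\label{main}
Let $n\geq2$ and $k\geq0$, and let $\delta$ be nonresonant in degree $k$. The
natural projectively invariant quantizations of degree $k$ are exactly the
maps
\begin{equation}\label{all}
Q=Q^k_{\lambda,\mu}+\sum_{d+p+q=k}\ \sum_{P\in\cB_d}t_{P,p,q}\,E_{P,p,q},
\qquad t_{P,p,q}\in\bbC.
\end{equation}
The constants $t_{P,p,q}$ are uniquely determined by $Q$. These quantizations
form an affine space of dimension $N_{n,k}$.
\end{thm}

\begin{cor}\label{uniq}
Under the hypotheses of Theorem \ref{main}:

1. The quantization of degree $k$ is unique if and only if $n=2$ or $k\leq3$.

2. The map $Q^k_{\lambda,\mu}$ is the only one that is a universal linear
combination of complete contractions of $T$, $\phi$, the Ricci tensor and
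their covariant derivatives.

3. Suppose that $\delta$ is nonresonant in all degrees. All natural
projectively invariant maps (\ref{quant}) agree on a given $(M,\nabla)$ if
and only if, for each $v\neq0$, the endomorphisms $W_0(v),W_1(v),\ldots$ are
strictly triangular in a common basis. For a connected Riemannian manifold
with $n\geq3$, this holds if and only if the sectional curvature is constant.
\end{cor}

\begin{pf}{Theorem \ref{main}}
By Propositions \ref{normal} and \ref{inv}, the map $F\mapsto B_F$ identifies
the part of degree $k$ of $\ker L\subset\cA\otimes V_b\otimes V_a$ with the
space of invariant natural operators of type $(k,0)$. Each such operator has
order at most $k$ in $\phi$. Its symbol of order $k$ is $F_{0k}T$, where
$F_{0k}\in\cA_0=\bbC$. So it is a quantization if and only if $F_{0k}=1$.

The kernel is described by Lemma \ref{alg}. Since
$L^iy_p/i!=\binom pi(w+p-i)_i\,y_{p-i}$ in $V_w$, the element
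$[P,y_p\otimes y_q]$ gives the operator $E_{P,p,q}$. For this element,
$F_{0k}=0$. The remaining summand consists of the elements
$\sum_pc_p\,1\otimes y_p\otimes y_{k-p}$ such that
\begin{equation}\label{cp}
p(b+p-1)\,c_p+(k-p+1)(a+k-p)\,c_{p-1}=0\qquad(1\leq p\leq k),
\end{equation}
and the condition on the symbol is $c_0=1$. Up to this point, the argument is
valid for all $\lambda$ and $\mu$.

If $(b)_k\neq0$, the only solution of (\ref{cp}) with $c_0=1$ is the one in
(\ref{Q0}). This proves (\ref{all}) and the uniqueness of the constants. By
Lemma \ref{alg}, $h_e=\sum_{d=1}^e|\cB_d|$ for $e\geq1$. The number of
constants is therefore $\sum_{d=1}^k(k-d+1)|\cB_d|=h_1+\cdots+h_k$.
\end{pf}

\begin{pf}{Corollary \ref{uniq}}
1. We have $N_{2,k}=0$ and $h_1=h_2=h_3=0$. For $n\geq3$, the element
$\tr X_0^2$ of $\cA_4$ is nonzero.

2. The map (\ref{Q0}) has the stated form. In any contraction of this form,
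every lower index is paired with $T$. So the normal form of such a
quantization lies in $\bbC[z]\otimes V_b\otimes V_a$. By Proposition
\ref{inv}, it lies in $1\otimes V_b\otimes V_a$ and solves (\ref{cp}).

3. The maps agree on $(M,\nabla)$ if and only if all the $E_{P,p,q}$ vanish
there. In degree $k=d$, we have $E_{P,0,0}(T)\phi=\phi\,P(W)\cdot T$.
Moreover, $P(W)=0$ implies $P_s=0$ for all $s$. So the condition is that
$P(W)=0$ for all $P\in\cB$. By Lemma \ref{alg}, this means that $P(W)=0$ for
all $P\in\cA_d$, $d\geq1$, that is, that every nonempty word in the $W_r(v)$
is traceless. In that case, the algebra spanned by these words consists of
nilpotent endomorphisms, and Engel's theorem provides the basis. The converse
is clear.

In the Riemannian case, $W(v)$ is self-adjoint on $v^\perp$, so it is
nilpotent only if it is zero. Also, $W=0$ implies $W_r=0$ for all $r$. The
identity $W=0$ says that any two tangent planes with a common line have the
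same sectional curvature. By Schur's lemma, this is equivalent to constant
curvature.
\end{pf}

The same method answers the question of \cite{rad2}, for every weight.

\begin{thm}\label{symb}
Let $n\geq2$, $\delta\in\bbC$ and $1\leq m\leq k$. The space of natural
projectively invariant linear maps $\Pol_{\delta,k}\to\Pol_{\delta,k-m}$ has
a basis consisting of the $h_m$ maps
$$
C_P(T)=\sum_{i=0}^{p}(-1)^i\binom pi\frac{(b+p-i)_i}{(2d)_i}\,
P_i\cdot T_{p-i}\qquad(P\in\cB_d,\ p=m-d\geq0),
$$
together with the map $T\mapsto T_m$ when $\delta=\frac{n+2k-m}{n+1}$.
Natural linear maps that preserve the degree are scalar, and those that raise
it are zero.
\end{thm}

\begin{pf}{Theorem \ref{symb}}
Take $\lambda=0$. If $C$ is a natural linear map, then
$(T,\phi)\mapsto\phi\,C(T)$ is a natural operator. Proposition \ref{normal}
gives the last assertion, and in general it gives $\phi\,C(T)=B_F(T,\phi)$.
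For $\phi=1$, the recursion (\ref{rec}) with $w=0$ yields $\phi_q=0$ for all
$q\geq1$. So $\phi\,C(T)$ is also represented by the terms of $F$ with $q=0$.
By uniqueness, $F\in\cA[z]\otimes V_b\otimes y_0$. Conversely, every such $F$
defines a natural linear map.

By Proposition \ref{inv}, the invariant maps correspond to the part of degree
$m$ of the kernel of $L$ on $\cA\otimes V_b$. Apply Lemma \ref{alg} with
$V=V_b$. The element $[P,y_p]$ gives $C_P$, and $Ly_m=0$ if and only if
$b=1-m$.
\end{pf}

\begin{rmk}{\rm
Up to normalization, the maps of \cite{rad2} are the $C_P$ for which $P$ is a
product of traces of powers of $X_0$. For $n\geq3$ they fail to span as soon
as $m\geq6$. Indeed, (\ref{low}) provides the further invariant tensor
$$
4\tr(W\,D^2W)-5\tr\big((DW)^2\big)-16\,\rho\,\tr(W^2).
$$
Invariant operators on symbols at the resonant weights appear in \cite{fox}.
}\end{rmk}

Next we compute the dimensions.

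\begin{pro}\label{count}
1. The series $H(t)=\sum_{d\geq0}h_dt^d$ is the constant term, with respect
to $x_1,\ldots,x_{n-1}$, of
$$
\frac1{(n-1)!}\prod_{i\neq j}\Big(1-\frac{x_i}{x_j}\Big)
\prod_{r\geq2}\frac{1-t^r}{\prod_{i,j}(1-t^rx_i/x_j)}.
$$

2. Modulo $t^{2n}$, one has
$$
H(t)\equiv\frac1{1-t}\prod_{i\geq1}\frac{(1-t^i)^2}{1-t^i-t^{2i}}
=1+t^4+t^5+3t^6+3t^7+7t^8+9t^9+\cdots.
$$

3. For fixed $n\geq3$ and $k\to\infty$, one has
$\log N_{n,k}\sim\pi\sqrt{2n(n-2)k/3}$.
\end{pro}

\begin{pf}{Proposition \ref{count}}
1. The product over $r$ is the graded character of the polynomial algebra in
the entries of the $X_r$. Weyl's integration formula for $\mathrm U(n-1)$
extracts the invariants.

2. Dropping the condition $\tr X_r=0$ divides $H(t)$ by
$\prod_{r\geq2}(1-t^r)$. Let $Y$ be a graded space with series
$g(t)=t^2/(1-t)$, and let $j\leq n-1$. By Schur--Weyl duality, the invariants
of ordinary degree $j$ in the unconstrained matrices form the space
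$(\bbC[\mathfrak S_j]\otimes Y^{\otimes j})^{\mathfrak S_j}$, where the
symmetric group acts on the first factor by conjugation. A permutation with
cycle lengths $j_1,j_2,\ldots$ has graded trace $\prod_ig(t^{j_i})$ times the
order of its centralizer. Averaging shows that the series of this space is
the sum of $\prod_ig(t^{j_i})$ over the partitions of $j$. The sum of these
expressions over all $j$ is $\prod_{i\geq1}(1-g(t^i))^{-1}$. Both in this
product and in the algebra of invariants, the terms with $j\geq n$ have
degree at least $2n$.

3. Put $\nu=n(n-2)$, the dimension of the space of traceless matrices. Let
$M_c(k)$ count the monomials of degree at most $k$ in a polynomial algebra
with $\nu$ generators in each degree $\geq c$. Thus $M_1(k)$ counts the
$\nu$-tuples of partitions of total size at most $k$. The logarithm of the
number of partitions of $j$ is asymptotic to $\pi\sqrt{2j/3}$ (see
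\cite{hr}). By concavity of the square root,
$\log M_1(k)\sim\pi\sqrt{2\nu k/3}$. The same holds for each fixed $c$, since
$M_c(k)\leq M_1(k)\leq(k+1)^{\nu(c-1)}M_c(k)$.

Clearly $N_{n,k}\leq M_2(k)$. For a lower bound, let $A_0$ and $A_1$ be the
upper and lower shift matrices. They are traceless and generate the full
matrix algebra. Choose words $w_1,\ldots,w_\nu$ such that $\Id$ and the
$w_i(A_0,A_1)$ form a basis of it. The invariants
$$
\tr\big(w_i(X_0,X_1)\,X_r\big),\qquad1\leq i\leq\nu,\quad r\geq2,
$$
are algebraically independent, because for $(X_0,X_1)=(A_0,A_1)$ they become
linear coordinates on the remaining matrices. There are $\nu$ of them in each
sufficiently large degree. Hence $1+N_{n,k}\geq M_c(k)$ for some fixed $c$.
\end{pf}

We end with the resonant weights. The existence criterion in the next
statement is that of \cite{mr1}; the complete list of solutions is what we
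add.

\begin{pro}\label{res}
Let $\delta=\frac{n+2k-r}{n+1}$, with $1\leq r\leq k$. A natural projectively
invariant quantization of degree $k$ exists if and only if
$\lambda=-\frac{k-i}{n+1}$ for an integer $1\leq i\leq r$. In that case, the
quantizations are exactly the maps (\ref{all}) in which
$Q^k_{\lambda,\mu}(T)\phi$ is replaced by
$$
\sum_{p=0}^{r-1}c_p\,\phi_{k-p}\cdot T_p
+\tau\sum_{j=0}^{k-r}(-1)^j\binom{k-r}{j}\frac{(a+k-r-j)_j}{(r+1)_j}\,
\phi_{k-r-j}\cdot T_{r+j},
$$
with $c_0,\ldots,c_{r-1}$ as in (\ref{Q0}) and $\tau\in\bbC$ arbitrary. They
form an affine space of dimension $N_{n,k}+1$.
\end{pro}

\begin{pf}{Proposition \ref{res}}
By the proof of Theorem \ref{main}, we only have to solve (\ref{cp}) with
$b=1-r$ and $c_0=1$. The equations with $p<r$ determine
$c_1,\ldots,c_{r-1}$ as in (\ref{Q0}). The equation $p=r$ reads
$(a+k-r)c_{r-1}=0$, that is, $(a+k-r)_r=0$. This is the condition on
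$\lambda$. The coefficient $c_r=\tau$ is free, and the equations with $p>r$
give the second sum.
\end{pf}

\begin{rmk}{\rm
For $k=2$, Proposition \ref{res} yields the three pairs $(\lambda,\mu)$
listed in \cite{bou1}. Each of them carries exactly a one-parameter family of
quantizations. For the two pairs with $\delta=\frac{n+2}{n+1}$, the free term
is multiplication by $\nabla_i\nabla_jT^{ij}+\frac1{n-1}\Ric_{ij}T^{ij}$.
}\end{rmk}

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$k$      & $\leq3$ & $4$ & $5$ & $6$ & $7$ & $8$  & $9$  \\ \hline\hline
$n=2$    & $0$     & $0$ & $0$ & $0$ & $0$ & $0$  & $0$  \\ \hline
$n=3$    & $0$     & $1$ & $2$ & $4$ & $6$ & $10$ & $15$ \\ \hline
$n=4$    & $0$     & $1$ & $2$ & $5$ & $8$ & $14$ & $22$ \\ \hline
$n\geq5$ & $0$     & $1$ & $2$ & $5$ & $8$ & $15$ & $24$ \\ \hline
\end{tabular}

\medskip
Table I. The number $N_{n,k}$ of free parameters in the nonresonant case.
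\end{center}

The proof of Proposition \ref{normal} relies on the complete symmetry of the
symbol. We leave open the corresponding classification for operators between
general tensor bundles, where existence is known from \cite{han}, \cite{mr2}
and \cite{cs}.

\end{document}
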